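\documentclass{llncs}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,tikz}
\newcommand{\ex}{\operatorname{ex}}
\newcommand{\lo}{\mathfrak{l}}
\newcommand{\up}{\mathfrak{u}}
\newcommand{\NP}{\mathsf{NP}}
\newcommand{\PPAD}{\mathsf{PPAD}}
\newcommand{\inp}{\textsf{Input: }}
\newcommand{\ques}{\textsf{Question: }}
\newcommand{\task}{\textsf{Task: }}
\begin{document}
\title{Stable flows: restricted intervals in near-linear time and hardness in narrow planar networks}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
In a stable flow problem, the vertices of a capacitated network rank their incident edges, and one looks for a flow that no walk of agents wishes to change.

Cseh and Matuschke showed that a stable flow whose value on each edge lies in a prescribed interval can be found in $\mathcal{O}(|P||E|\log|V|)$ time, where $P$ is the set of edges with a nontrivial upper bound. We reduce this to $\mathcal{O}(|E|\log|V|)$, the best bound known for finding any stable flow. Answering a question of theirs, we also compute a stable flow that violates as few bounds as possible.

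We then turn to stable multicommodity flows, for which they asked whether restricting the parameters of the instance makes the problem tractable. We prove that it is $\PPAD$-complete for two commodities in planar acyclic networks of constant cutwidth with unit capacities, even if the commodities share their terminals, capacities and vertex preferences. Deciding whether an integral solution exists is $\NP$-complete as soon as either the cutwidth or the common capacity of the edges is allowed to grow.
\end{abstract}

\section{Introduction}

An outcome of a market is stable if no group of participants would rather trade among themselves in a different way. Gale and Shapley~\cite{GS62} introduced this requirement for two-sided markets. Stable flows carry it over to markets in which goods pass through intermediaries. The agents are the vertices of a directed network, the edges are the possible trades, and each agent ranks its purchases and its sales. A flow is stable if there is no unsaturated walk onto which both its first and its last vertex would like to shift some flow.

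Two extensions of this model are the subject of this paper. In the first, a planner prescribes an interval for the volume of each trade and asks for a stable flow that respects all intervals. In the second, several commodities compete for the edges. We show that the first extension comes at no cost in the running time bound, while the second is intractable even in very simple networks.

\paragraph{Literature review.}
Following Ostrovsky's work on supply chains~\cite{Ost08}, Fleiner~\cite{Fle14} defined stable flows and reduced them to stable allocations. With the algorithm of Dean and Munshi~\cite{DM10}, this yields a stable flow in $\mathcal{O}(|E|\log|V|)$ time. Algorithms working on the network itself were given by Cseh and Matuschke~\cite{CM19} and by Karzanov~\cite{Kar22}.

Stable marriage with forced and forbidden edges is solvable in linear time~\cite{DFFS03}, and the number of violated restrictions can be minimized in polynomial time~\cite{CM16}. For flows with restricted intervals, the best bound we are aware of is $\mathcal{O}(|P||E|\log|V|)$~\cite{CM19}, where $P$ is the set of edges whose upper bound is below their capacity. In the worst case this equals the bound $\mathcal{O}(|E|^2\log|V|)$ obtained from weighted stable allocations~\cite{DM10}. Minimizing the number of violations is left open in~\cite{CM19}.

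Kir\'aly and Pap~\cite{KP13} proved that stable multicommodity flows exist and are $\PPAD$-hard to find. Cseh and Matuschke~\cite{CM19} removed commodity-specific terminals, vertex preferences and capacities from the model, using one additional commodity, and proved the integral problem $\NP$-complete. They asked what happens when the number of commodities, the degree or other parameters are bounded. Cs\'aji~\cite{Csa22} studied instances with few commodities. Among other things, he showed that the integral problem is $\NP$-complete for two commodities and that Scarf's algorithm finds a fractional solution; see also~\cite{Csa25}. Accordingly, we claim no novelty for the bound on the number of commodities in isolation, or for membership in $\PPAD$. To our knowledge, hardness was not known for planar networks or for networks of bounded treewidth.

\paragraph{Our contribution and structure.}
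Section~\ref{sec:prel} gives the definitions and describes a stable flow by one number per vertex.
\begin{itemize}
\item In Section~\ref{sec:restricted} we find \textit{stable flows with restricted intervals} in $\mathcal{O}(|E|\log|V|)$ time (Theorem~\ref{th:restricted}). The method of~\cite{CM19} may recompute a stable flow for every forbidden edge; ours handles all restrictions in one monotone pass. We also minimize the total weight of the violated bounds in polynomial time (Theorem~\ref{th:violation}).
\item In Section~\ref{sec:multi} we show that finding a \textit{stable multicommodity flow} is $\PPAD$-complete when the number of commodities, the capacities, the degrees, the maximum flow value and the treewidth are all bounded at once, and the network is planar and acyclic (Theorem~\ref{th:ppad}). The same construction strengthens the $\NP$-completeness results of~\cite{CM19,Csa22} (Theorem~\ref{th:np}).
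\end{itemize}

\section{Preliminaries}\label{sec:prel}

Let $D=(V,E)$ be a directed graph without loops or isolated vertices, and let $c:E\to\mathbb{R}_{>0}$ be a capacity function. There are two \emph{terminals}: no edge enters $s$ and no edge leaves~$t$. Every vertex of $V^\circ=V\setminus\{s,t\}$ has a strict ranking of its incoming edges and one of its outgoing edges, both given as sorted lists. For $f:E\to\mathbb{R}$, the \emph{excess} of a vertex is its inflow minus its outflow. We call $f$ a \emph{flow} if $0\le f\le c$ and all vertices of $V^\circ$ have excess zero. Running times count arithmetic operations and comparisons at unit cost.

\begin{definition}[stable flow]
A directed walk with at least one edge \emph{dominates $f$ at the start} if it starts at $s$, or if its first vertex prefers its first edge to some outgoing edge with positive flow. It \emph{dominates $f$ at the end} if it ends at $t$, or if its last vertex prefers its last edge to some incoming edge with positive flow. It \emph{blocks} $f$ if it dominates at both ends and $f(e)<c(e)$ on all its edges. A flow without a blocking walk is \emph{stable}.
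\end{definition}

\paragraph{Levels.}
The following description is a continuous form of the proposal and refusal pointers of~\cite{CM19,DM10}, in the spirit of cutoffs in matching markets~\cite{AL16}. For $v\in V^\circ$, list the outgoing edges from best to worst, followed by the incoming edges from worst to best. Let $\alpha_v(e)$ be the total capacity of the edges before $e$ in this list, and let $C_v$ be the total capacity of the list. A \emph{level vector} $\lambda$ assigns a number $\lambda_v\in[0,C_v]$ to each $v\in V^\circ$. Write $[x]_0^\gamma=\min\{\gamma,\max\{0,x\}\}$. For $e=uv$, the amount \emph{offered} by $u$ and the amount \emph{acceptable} to $v$ are
\[
a_\lambda(e)=[\lambda_u-\alpha_u(e)]_0^{c(e)},\qquad
b_\lambda(e)=c(e)-[\lambda_v-\alpha_v(e)]_0^{c(e)},
\]
where $a_\lambda(e)=c(e)$ if $u=s$, and $b_\lambda(e)=c(e)$ if $v=t$. Put $f_\lambda=\min\{a_\lambda,b_\lambda\}$, and let $\ex_\lambda$ be the excess under $f_\lambda$. We call $\lambda$ \emph{balanced} if $\ex_\lambda=0$ on~$V^\circ$.

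\begin{lemma}\label{le:levels}
The stable flows are exactly the functions $f_\lambda$ with $\lambda$ balanced.
\end{lemma}
\begin{proof}
Let $\lambda$ be balanced, and let $W$ be an unsaturated walk that dominates $f_\lambda$ at the start. Its first edge has $a_\lambda=c$, since its tail is $s$ or offers a positive amount on a worse edge. Suppose that an edge $e=uv$ of $W$ has $a_\lambda(e)=c(e)$. Then $b_\lambda(e)<c(e)$, so $v\ne t$ and $\lambda_v>\alpha_v(e)$. Hence $a_\lambda=c$ on all edges leaving $v$, and $b_\lambda=0$ on all incoming edges of $v$ worse than~$e$. By induction this applies to the last edge of $W$, so $W$ does not dominate at the end.

Conversely, let $f$ be stable. Let $X$ be the set of last vertices of unsaturated walks that dominate $f$ at the start; then $X\subseteq V^\circ$. For $v\in X$, take the worst incoming edge $e$ with $f(e)>0$ and set $\lambda_v=\alpha_v(e)+c(e)-f(e)$; if there is none, set $\lambda_v=C_v$. For $v\in V^\circ\setminus X$, take the worst outgoing edge $e$ with $f(e)>0$ and set $\lambda_v=\alpha_v(e)+f(e)$; if there is none, set $\lambda_v=0$. Then $f_\lambda\ge f$.

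Suppose that $f_\lambda(e)>f(e)$ for some $e=uv$. Then $e$ is unsaturated. Since $a_\lambda(e)>f(e)$, either $u\in X\cup\{s\}$ or $u$ sends flow on an edge worse than~$e$. In both cases $e$ ends an unsaturated walk that dominates at the start, so $v\in X$. Now $b_\lambda(e)>f(e)$ shows that $v$ receives flow on an edge worse than $e$, and the walk blocks~$f$. Thus $f_\lambda=f$.\qed
\end{proof}

An edge $e$ contributes $f_\lambda(e)$ to the excess of its head and $-f_\lambda(e)$ to that of its tail. As $a_\lambda$ is nondecreasing and $b_\lambda$ is nonincreasing in $\lambda$, we have the following monotonicity property.
\begin{itemize}
\item[(M)] If $\lambda\le\mu$, and $w$ is a terminal or $\lambda_w=\mu_w$, then each edge at $w$ contributes at least as much to $\ex_\mu(w)$ as to $\ex_\lambda(w)$.
\end{itemize}

\begin{lemma}\label{le:compare}
Let $\lambda$ and $\mu$ be level vectors, with $\mu$ balanced.
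\begin{enumerate}
\item If $\lambda\le\mu$, $\lambda_w=\mu_w$ and $\ex_\lambda(w)\ge0$, then $\ex_\lambda(w)=0$ and $f_\lambda=f_\mu$ on all edges at~$w$.
\item If $\lambda\le\mu$ and $\lambda$ is balanced, then $f_\lambda=f_\mu$ on all edges at $s$ and~$t$.
\item If $\lambda$ is balanced, then so are the componentwise minimum $\lambda\wedge\mu$ and maximum $\lambda\vee\mu$.
\end{enumerate}
\end{lemma}
\begin{proof}
In part~1 we have $0\le\ex_\lambda(w)\le\ex_\mu(w)=0$, so (M) holds with equality for each edge. Part~2 follows in the same way, because $\ex(s)+\ex(t)=0$ for both vectors. For part~3, (M) shows that under $\lambda\wedge\mu$ every vertex of $V^\circ$ has nonpositive excess, and that $\ex(s)+\ex(t)\le0$. All excesses sum to zero, so these inequalities are tight. For $\lambda\vee\mu$ the inequalities are reversed.\qed
\end{proof}

Parts~2 and~3 are the level versions of structural results of Fleiner~\cite{Fle14}.

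\section{Stable flows with restricted intervals}\label{sec:restricted}

\begin{problem}\textsc{sf restricted}\\
\inp A network with preferences, and bounds $\lo,\up:E\to\mathbb{R}_{\ge0}$.\\
\task Find a stable flow $f$ with $\lo\le f\le\up$, or report that none exists.
\end{problem}

The bounds play no role in the definition of blocking walks. We may assume that $\lo\le\up\le c$.

\subsection{Problem simplification}\label{sec:rules}

We translate the bounds on an edge $e=uv$ into conditions on levels. If $\lo(e)>0$, then $f_\lambda(e)\ge\lo(e)$ is equivalent to
\begin{equation}\label{eq:lower}
\lambda_u\ge\alpha_u(e)+\lo(e)\quad\text{and}\quad\lambda_v\le\alpha_v(e)+c(e)-\lo(e),
\end{equation}
where a condition on a terminal is omitted. If $\up(e)<c(e)$, then $f_\lambda(e)\le\up(e)$ is equivalent to
\begin{equation}\label{eq:upper}
\lambda_u>\alpha_u(e)+\up(e)\quad\Longrightarrow\quad\lambda_v\ge\alpha_v(e)+c(e)-\up(e),
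\end{equation}
where the premise is true if $u=s$ and the conclusion is false if $v=t$. An edge $st$ is saturated by every stable flow, so its bounds can be checked beforehand.

This leaves three kinds of conditions: \emph{floors} $\lambda_v\ge q$, \emph{ceilings} $\lambda_v\le p$, and \emph{implications} $\lambda_u>p\Rightarrow\lambda_v\ge q$. A level vector is \emph{admissible} if it is balanced and satisfies all floors and implications. We will compute the least admissible vector. If any admissible vector satisfies the ceilings, then the least one does.

\subsection{Our algorithm}

The algorithm starts from $\lambda=0$ and raises a level only when every admissible vector is higher in that coordinate. This principle is familiar from constrained stable marriage; see~\cite{Garg20} for a general formulation. As in~\cite{DM10}, we use dynamic trees to treat a whole path or cycle at once.

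\paragraph{Current edges and gaps.}
The \emph{breakpoints} of $v$ are the numbers $\alpha_v(e)$, the number $C_v$, and all numbers with which $\lambda_v$ is compared in a floor or an implication. There are $\mathcal{O}(|E|)$ in total. Each edge $e$ contributes a constant number of them, all in $[\alpha_v(e),\alpha_v(e)+c(e)]$, so they can be sorted in linear time.

Let $\lambda_v<C_v$. The \emph{current edge} $e_v$ is the edge with $\alpha_v(e_v)\le\lambda_v<\alpha_v(e_v)+c(e_v)$. We call $v$ \emph{tight} if
\begin{itemize}
\item $e_v$ leaves $v$ and $a_\lambda(e_v)<b_\lambda(e_v)$, or
\item $e_v$ enters $v$ and $b_\lambda(e_v)\le a_\lambda(e_v)$,
\end{itemize}
and \emph{slack} otherwise. The \emph{successor} of a tight vertex is the other end of its current edge. Note that distinct tight vertices have distinct current edges. The \emph{gap} $g(v)>0$ is the distance from $\lambda_v$ to the next larger breakpoint, replaced by $b_\lambda(e_v)-a_\lambda(e_v)$ if this difference is positive and smaller.

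Suppose that $\lambda_v$ is raised by $\delta\le g(v)$. If $v$ is slack, then $f_\lambda$ does not change. If $v$ is tight, then only $f_\lambda(e_v)$ changes, and $\delta$ units of excess move from $v$ to its successor.

\paragraph{Targets and links.}
Each $v\in V^\circ$ has a \emph{target} $d_v$, initially its largest floor, or $0$ if it has none. To \emph{fire} an implication $\lambda_u>p\Rightarrow\lambda_v\ge q$ means to set $d_v:=\max\{d_v,q\}$. Targets are always breakpoints. We also keep a rooted forest on $V$, in which each non-root vertex is tight and is \emph{linked} to its successor along its current edge.

\medskip
\noindent\textbf{Algorithm 1.} Start with $\lambda=0$ and no links, and repeat the following steps.
\begin{enumerate}
\item Choose $z\in V^\circ$ with $\ex_\lambda(z)>0$. If there is none, choose $z$ with $\lambda_z<d_z$. If there is none either, return~$\lambda$. Let $y$ be the root of the tree containing~$z$.
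\item \emph{If $y$ is a terminal:} if $\ex_\lambda(z)=0$, return ``none''. Otherwise raise the levels of all non-terminal vertices on the tree path from $z$ to $y$ by the minimum of $\ex_\lambda(z)$ and their gaps.
\item \emph{If $y$ is not a terminal:} if $\lambda_y=C_y$, return ``none''. Otherwise fire all unfired implications with a premise $\lambda_y>p$ in which $p$ is at most the present level of~$y$. Then do one of the following.
\begin{enumerate}
\item If $y$ is slack, delete the link along $e_y$, if any, and raise $\lambda_y$ by~$g(y)$.
\item If $y$ is tight and its successor is in another tree, link $y$ to it.
\item If $y$ is tight and its successor is in the same tree, then $e_y$ closes a cycle. Raise the levels of all vertices of this cycle by the minimum of their gaps.
\end{enumerate}
\item Delete the link from each vertex that has just been raised by its full gap.
\end{enumerate}

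\begin{example}
Take unit-capacity edges $su_i$, $u_iv_j$ and $v_jt$ for $i,j\in\{1,2\}$, where $u_i$ prefers $v_i$ and $v_i$ prefers $u_{3-i}$. Forbidding $u_1v_1$ gives the implication $\lambda_{u_1}>0\Rightarrow\lambda_{v_1}\ge2$, which fires the first time $y=u_1$. The initial excesses are sent to $t$ along $u_1v_1$ and $u_2v_2$, after which all levels are~$1$. Now $v_1$ is below its target. Following successors from $v_1$ produces the cycle $v_1,u_1,v_2,u_2$. All levels rise to $2$, and the resulting flow uses $u_1v_2$ and~$u_2v_1$.
\end{example}

\subsection{Analysis}

\begin{lemma}\label{le:inv}
At the start of each iteration, $\ex_\lambda\ge0$ on $V^\circ$, each link joins a tight vertex to its successor, and each implication whose premise holds has been fired. The excess of a vertex of $V^\circ$ never increases.
\end{lemma}
\begin{proof}
At $\lambda=0$, only the edges leaving $s$ carry flow. Step~2 moves at most $\ex_\lambda(z)$ units of excess from $z$ to a terminal, and Step~3 changes no excess. This proves the claims on excesses.

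A linked vertex raised by less than its gap keeps its current edge and remains tight. Raising another vertex $w$ affects the data of a linked vertex $v$ only if $e_w=e_v$. Then $w$ is slack, and Step~3(a) deletes the link of~$v$.

Finally, consider a premise $\lambda_u>p$. As $p$ is a breakpoint, $\lambda_u$ equals $p$ before it exceeds~$p$. At the start of the first iteration with $\lambda_u=p$, the vertex $u$ is a root. A root is raised or linked only in Step~3, after the firing.\qed
\end{proof}

\begin{lemma}\label{le:least}
If $\mu$ is admissible, then $\lambda\le\mu$ and $d\le\mu$ throughout, and Algorithm~1 does not return ``none''.
\end{lemma}
\begin{proof}
Both inequalities hold initially. Assume that they hold at the start of an iteration in which a vertex $z$ is chosen, and let $U=\{v\in V^\circ:\lambda_v<\mu_v\}$. We claim:
\begin{itemize}
\item[$(*)$] Every non-terminal vertex reached from $z$ by following successors, including $z$, lies in~$U$. If $\ex_\lambda(z)=0$, then no terminal is reached.
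\end{itemize}
If $\ex_\lambda(z)>0$, then $z\in U$ by Lemma~\ref{le:compare}(1). Otherwise $\lambda$ is balanced by the choice of $z$, and $\lambda_z<d_z\le\mu_z$. Next, let $v\in U$ be tight with successor $w\notin U$. If $e_v$ leaves $v$, then on this edge $a_\mu>a_\lambda$ and $b_\mu=b_\lambda>a_\lambda$. If $e_v$ enters $v$, then $b_\mu<b_\lambda\le a_\lambda=a_\mu$. In both cases $f_\mu(e_v)\ne f_\lambda(e_v)$. By Lemma~\ref{le:compare}(1), $w$ is a terminal, and by Lemma~\ref{le:compare}(2), $\lambda$ is not balanced. This proves~$(*)$.

By $(*)$, the iteration does not return ``none''. An implication fired in Step~3 has $p\le\lambda_y<\mu_y$, so $\mu$ satisfies its conclusion, and $d\le\mu$ is preserved.

Suppose now that a set $R$ of vertices is raised by~$\Delta$. All of them are reached from $z$ by following successors. Let $\delta=\min_{v\in R}(\mu_v-\lambda_v)$, and assume that $\delta<\Delta$. Raising $R$ by only $\delta$ gives a vector $\lambda'\le\mu$ with nonnegative excess on~$V^\circ$. No gap is exhausted, so current edges and tightness are the same for $\lambda'$ as for~$\lambda$. If $z$ had positive excess, it still has. Otherwise $\lambda'$ is balanced, and $\lambda'_z<d_z$ because $d_z$ is a breakpoint. Thus the proof of $(*)$ applies to $\lambda'$ and gives $\lambda'_v<\mu_v$ for all $v\in R$. This contradicts the choice of~$\delta$. Hence $\Delta\le\delta$, and $\lambda\le\mu$ is preserved.\qed
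\end{proof}

\begin{lemma}\label{le:time}
In $\mathcal{O}(|E|\log|V|)$ time, Algorithm~1 returns the least admissible vector or correctly reports that there is no admissible vector. If all breakpoints are integers, then the vector is integral.
\end{lemma}
\begin{proof}
A returned vector is balanced and satisfies $\lambda\ge d$. It is admissible by Lemma~\ref{le:inv} and least by Lemma~\ref{le:least}. The answer ``none'' is correct by Lemma~\ref{le:least}. Integrality holds because the algorithm only adds, subtracts and compares.

Each iteration that raises levels causes at least one of the following events: a level reaches a breakpoint; the difference $b_\lambda(e)-a_\lambda(e)$ drops to zero on an edge; the excess of a vertex drops to zero. These quantities are monotone, so there are $\mathcal{O}(|E|)$ events. Each deletion in Step~4 has its own event of the first or second kind, and Step~3(a) deletes at most one link. So there are $\mathcal{O}(|E|)$ deletions. The number of links created exceeds this by at most $|V|$, and hence there are $\mathcal{O}(|E|)$ iterations.

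Store the levels, and the gaps of the linked vertices, in a dynamic tree structure~\cite{ST83}. It supports linking, cutting, finding the root, reading or setting a value, and minimizing over or adding to the values on the path from a vertex to its root, each in $\mathcal{O}(\log|V|)$ amortized time. Steps~2 and~3(c) operate on such paths. They add the same amount to all levels on the path, subtract it from the stored gaps on the path, and change no other stored gap. The exhausted gaps are then found by repeated minimum queries. The state and the gap of a root are computed from the levels at the two ends of its current edge.

Each vertex keeps a pointer into its sorted list of breakpoints, where the implications are stored with their premises. Excesses are stored explicitly, since within $V^\circ$ only the excess of $z$ changes. Candidates for $\lambda_z<d_z$ are kept in a list. A vertex enters it initially and whenever its target increases, and it is discarded when found to meet its target. Altogether there are $\mathcal{O}(|E|)$ operations.\qed
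\end{proof}

\begin{theorem}\label{th:restricted}
\textsc{sf restricted} can be solved in $\mathcal{O}(|E|\log|V|)$ time. If $c$, $\lo$ and $\up$ are integral, then so is the flow found.
\end{theorem}
\begin{proof}
By Lemma~\ref{le:levels} and Section~\ref{sec:rules}, the solutions are the flows $f_\mu$ for which $\mu$ is admissible and satisfies the ceilings. Run Algorithm~1. If it returns a vector $\lambda$ that satisfies the ceilings, output~$f_\lambda$. Otherwise there is no solution.\qed
\end{proof}

\subsection{Violating as few bounds as possible}

\begin{problem}\textsc{sf min violation}\\
\inp An instance of \textsc{sf restricted} with integral $\lo\le\up\le c$, and a nonnegative weight for each lower and each upper bound.\\
\task Find a stable flow that minimizes the total weight of the bounds it violates.
\end{problem}

Rational data can be scaled to integers. The objective is not linear in the flow, so this is not a weighted stable flow problem as it stands. We reduce it to a minimum cut problem, as Irving, Leather and Gusfield~\cite{ILG87} did for weighted stable marriage. The obstacle is that a lower bound can fail in two ways, and it must not be charged twice.

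\begin{lemma}\label{le:once}
If some stable flow has value at least $\lo(e)$ on $e=uv$, then no balanced $\lambda$ has both $a_\lambda(e)<\lo(e)$ and $b_\lambda(e)<\lo(e)$.
\end{lemma}
\begin{proof}
Suppose that $\lambda$ does, and let $\mu$ be balanced with $f_\mu(e)\ge\lo(e)$. Then $u,v\in V^\circ$, $\lambda_u<\mu_u$ and $\lambda_v>\mu_v$. The balanced vector $\nu=\lambda\wedge\mu$ agrees with $\lambda$ at $u$ and with $\mu$ at~$v$. Applying Lemma~\ref{le:compare}(1) twice gives $f_\lambda(e)=f_\nu(e)=f_\mu(e)$, a contradiction.\qed
\end{proof}

\begin{theorem}\label{th:violation}
\textsc{sf min violation} can be solved in $\mathcal{O}(|E|^3)$ time.
\end{theorem}
\begin{proof}
Discard the bounds $\lo(e)=0$ and $\up(e)=c(e)$. Using Theorem~\ref{th:restricted}, also discard each lower bound that no stable flow satisfies. Applying Algorithm~1 to the bounds met by an optimal flow shows that it suffices to optimize over integral balanced vectors.

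Write $\langle\sigma\rangle\in\{0,1\}$ for the truth value of a statement $\sigma$. By \eqref{eq:lower}, \eqref{eq:upper} and Lemma~\ref{le:once}, the indicators that $f_\lambda$ violates the lower and the upper bound of $e=uv$ are
\begin{gather*}
\bigl(1-\langle\lambda_u\ge\alpha_u(e)+\lo(e)\rangle\bigr)+\langle\lambda_v\ge\alpha_v(e)+c(e)-\lo(e)+1\rangle,\\
\langle\lambda_u\ge\alpha_u(e)+\up(e)+1\rangle\cdot\bigl(1-\langle\lambda_v\ge\alpha_v(e)+c(e)-\up(e)\rangle\bigr).
\end{gather*}
Here a statement about $s$ stands for the true statement $\top$, and one about $t$ for the false statement~$\bot$. Let $T$ consist of $\top$, $\bot$ and the at most $4|E|$ statements above, and let $T(\lambda)$ be the set of those that hold for~$\lambda$. The objective is a nonnegative combination of terms $\langle\sigma\rangle(1-\langle\tau\rangle)$ with $\sigma,\tau\in T$. Represent each term by an arc $\sigma\tau$ whose capacity is its coefficient. The objective is then the capacity of the cut leaving~$T(\lambda)$.

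By Lemma~\ref{le:compare}(3), the sets $T(\lambda)$ are closed under union. For $\sigma\ne\bot$, Algorithm~1 with at most one floor finds the least balanced vector $\lambda^\sigma$ that satisfies $\sigma$, if there is one, and this vector is integral. A set $X$ with $\top\in X$ and $\bot\notin X$ has the form $T(\lambda)$ if and only if, for all $\sigma\in X$, the vector $\lambda^\sigma$ exists and $T(\lambda^\sigma)\subseteq X$. In that case we can take $\lambda=\bigvee_{\sigma\in X}\lambda^\sigma$. So add arcs of infinite capacity from each $\sigma\neq\bot$ to all of $T(\lambda^\sigma)$, or to $\bot$ if $\lambda^\sigma$ does not exist. A minimum $\top$-$\bot$ cut gives an optimal flow. We have used $\mathcal{O}(|E|)$ runs of Algorithm~1 and one minimum cut computation on $\mathcal{O}(|E|)$ nodes.\qed
\end{proof}

\section{Stable multicommodity flows}\label{sec:multi}

\subsection{Problem definition}

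We only need the special case of the model of~\cite{KP13} in which all commodities have the same terminals and the same vertex preferences. Each commodity $i$ has capacities $c^i:E\to\mathbb{R}_{\ge0}$, and each edge ranks the commodities strictly. A \emph{multicommodity flow} consists of flows $f^i\le c^i$ whose sum $f$ is at most~$c$.

\begin{definition}[stable multicommodity flow]
An edge $e$ is \emph{open} for commodity $i$ if $f^i(e)<c^i(e)$, and $e$ is unsaturated or carries a commodity that it ranks below~$i$. A walk \emph{blocks} for $i$ if all its edges are open for $i$ and it dominates $f^i$ at both ends. A multicommodity flow is \emph{stable} if no walk blocks for any commodity.
\end{definition}

\begin{problem}\textsc{smf}\\
\inp A multicommodity network with preferences and rational capacities.\\
\task Find a stable multicommodity flow.
\end{problem}

\begin{problem}\textsc{ismf}\\
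\inp As for \textsc{smf}.\\
\ques Is there a stable multicommodity flow in which every $f^i$ is integral?
\end{problem}

An instance is \emph{plain} if $c^i=c$ for all~$i$. In a plain instance, the commodities differ only in how the edges rank them.

A \emph{drawing of width $k$} is a crossing-free drawing of $D$ in the plane such that the vertices have distinct abscissas, $s$ is leftmost, $t$ is rightmost, every edge runs strictly from left to right, and every vertical line avoiding the vertices meets at most $k$ edges. A network with such a drawing is planar and acyclic. Its cutwidth, and hence its pathwidth and treewidth, is at most~$k$. With unit capacities, every flow has value at most~$k$. Our constructions may create parallel edges; these can be subdivided without affecting stability.

\subsection{Problem simplification}

From now on the constructions use two commodities, \emph{red} and \emph{blue}. A \emph{unit instance} is a two-commodity instance with $c\equiv1$ in which each edge is either \emph{unreserved} (both commodity capacities are $1$) or \emph{reserved} for one color (capacity $1$ for that color and $0$ for the other). We may assume that a reserved edge prefers its own color.

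Cseh and Matuschke~\cite{CM19} eliminate a reservation with a four-vertex gadget, which is joined to both terminals and filled with a new commodity. We use their gadget, but we fill it with a commodity that is already present, and we thread all copies on a single $s$-$t$ path that crosses the rest of the network. This preserves planarity and small width. The main point to prove is that the path neither loses nor gains flow on its way.

\begin{lemma}\label{le:guard}
Let $\mathcal{I}$ be a unit instance with a drawing of width~$k$. In polynomial time one can construct a unit instance $\mathcal{I}'$ with $\mathcal{O}(k|E|)$ edges and a drawing of width $k+2$ such that the following hold.
\begin{enumerate}
\item Each edge $e$ of $\mathcal{I}$ is subdivided into a path $P_e$, and all new vertices have degree at most~$4$.
\item The only reserved edges of $\mathcal{I}'$ are those of the paths $P_e$ with $e$ reserved for blue, and they are reserved for blue.
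\item Reading off the flow on the first edge of each $P_e$ is a bijection from the stable flows of $\mathcal{I}'$ to those of~$\mathcal{I}$. Each value of a stable flow of $\mathcal{I}'$ is $0$, $1$, $x$ or $1-x$, where $x$ is a value of its image.
\end{enumerate}
\end{lemma}

\begin{figure}[t]
\centering
\begin{tikzpicture}[>=stealth,thick,v/.style={circle,fill,inner sep=1.6pt},l/.style={fill=white,inner sep=1pt,font=\scriptsize}]
\node[v,label=above:$u''$] (a) at (0,1.6) {};
\node[v,label=above:$v''$] (b) at (3,1.6) {};
\node[v,label=below:$u'$] (c) at (0,0) {};
\node[v,label=below:$v'$] (d) at (3,0) {};
\draw[->] (-2.5,1.6) -- node[above,font=\scriptsize]{main edge} (a);
\draw[->] (b) -- node[above,font=\scriptsize]{main edge} (5.5,1.6);
\draw[->] (a) -- node[l,near start]{2} node[l,near end]{2} (b);
\draw[->] (a) -- node[l,near start]{1} node[l,pos=.7]{1} (c);
\draw[->] (d) -- node[l,near start]{1} node[l,pos=.7]{1} (b);
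\draw[->,dashed] (-2.5,0) -- node[l,near end]{2} (c);
\draw[->,dashed] (c) -- (d);
\draw[->,dashed] (d) -- node[l,near start]{2} (5.5,0);
\end{tikzpicture}
\caption{A gadget on the guard, shown schematically. The dashed edges belong to $P_e$ and prefer red; the solid edges prefer blue. The numbers are ranks at the vertices.}\label{fi:guard}
\end{figure}

\begin{proof}
Add an $s$-$t$ path, the \emph{guard}, running above the drawing. For each edge $e$ reserved for red, choose a vertical strip that meets $e$ and contains no vertex, with disjoint strips for different edges. In this strip the guard descends across the edges above $e$, runs next to $e$ along one edge $u''v''$, and climbs back. Subdivide $e$ there by two vertices $u',v'$, and add the edges $u''u'$ and $v'v''$. These four vertices form a \emph{gadget}, with the preferences of Fig.~\ref{fi:guard}: both ends of $u''u'$ and of $v'v''$ rank these edges first. Make each crossing a vertex that prefers the incoming and the outgoing edge of the guard.

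The edges of $P_e$ rank the colors as $e$ does, and the old vertices keep their preferences. All other edges prefer blue. Reservations are as in part~2. The claims on size, width and degrees are immediate. The edges of the guard other than the edges $u''v''$ are called \emph{main edges}; let them be $m_0,m_1,\dots$ in order. Consider a stable flow of~$\mathcal{I}'$.

\smallskip\noindent\emph{Step 1: every main edge carries one unit of blue.}
Call a main edge \emph{deficient} if it carries less. Such an edge is open for blue. We show by induction that each deficient $m_j$ is the last edge of a walk that is open for blue and dominates at the start. This is clear for $m_0$, which leaves~$s$. For $j\ge1$, the edges $m_{j-1}$ and $m_j$ are separated by a crossing or a gadget. In the second case, $u''v''$ and $v'v''$ are open for blue by flow conservation at~$v''$. If $m_{j-1}$ is deficient, extend its walk along the guard. Otherwise, some blue flow leaves the crossing, or the vertex $v'$, along an edge of some $P_e$. This edge is the worse outgoing edge of its tail. So the walk $m_j$, or the walk $v'v'',m_j$, dominates at the start.

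The preferences in crossings and gadgets are symmetric under reversing all edges. Hence each deficient edge is also the first edge of a walk that is open for blue and dominates at the end. Joining the two walks gives a blocking walk, so no main edge is deficient.

\smallskip\noindent\emph{Step 2: the flow in a gadget.}
By Step~1, the main edges carry no red, and the flow of each color on $P_e$ passes every crossing unchanged. Let $e$ be reserved for red. No red flow visits $u''$ or $v''$, so the red flow has the same value $x$ on all of~$P_e$. Suppose that blue flow enters $u'$ along~$P_e$. Then $u''u'$ carries less than one unit, so $u''v''$ carries blue flow, and the single edge $u''u'$ blocks. Therefore no blue flow enters the gadget along $P_e$, and by conservation none leaves along~$P_e$. The blue flow on the path $u'',u',v',v''$ is at most $1-x$, and if it were smaller, this path would block. So it is $1-x$, and $u''v''$ carries $x$ units of blue.

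For any two-commodity flow $f$ of $\mathcal{I}$, let $\Phi(f)$ be obtained by copying the flow of each $e$ to $P_e$ and adding the blue flow just described on the main edges and in the gadgets. Then $\Phi(f)$ is a two-commodity flow of $\mathcal{I}'$, and it agrees with $f$ on the first and last edge of each~$P_e$. We have shown that every stable flow of $\mathcal{I}'$ has the form~$\Phi(f)$.

\smallskip\noindent\emph{Step 3: $\Phi(f)$ is stable if and only if $f$ is.}
Under $\Phi(f)$, the main edges are open for neither color, and the edges $u'v'$ are not open for blue. A red blocking walk using $u''u'$, $u''v''$ or $v'v''$ would have to start at $u''$ or end at $v''$, where there is no red flow. A blue blocking walk using $u''v''$ would have to start with this edge, which is the worse one at~$u''$. One using $u''u'$ would have to end at $u'$, and one using $v'v''$ would have to start at $v'$; in both cases the worse edge carries no blue. So blocking walks use only edges of the paths~$P_e$.

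They cannot start or end at an inner vertex of $P_e$, because the edges of $P_e$ are ranked last there. Thus they consist of entire paths~$P_e$. All edges of $P_e$ are open for a color exactly when $e$ is open for it under $f$, and domination at the old vertices is the same in both instances. Hence the blocking walks correspond to each other.\qed
\end{proof}

Applying the lemma twice, the second time with the colors exchanged, gives a plain instance with a drawing of width $k+4$.

\subsection{Simulating systems of equations}

For $p,q\in[0,1]$ let $p\odot q=\max\{0,p+q-1\}$. A \emph{system} has variables $x_1,\dots,x_N\in[0,1]$ and equations
\[
x_j=p_j\odot q_j\qquad(j=1,\dots,N),
\]
where $p_j$ and $q_j$ are \emph{literals}, that is, of the form $x_k$ or $1-x_k$. Any $k$ is allowed, including $k=j$. The \emph{span} of $x_k$ is the smallest interval containing the indices of all equations in which $x_k$ occurs, on either side. The \emph{width} of the system is the largest number of spans with a common index.

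We compute with ranked alternatives that displace each other, as in the preference games of Kintali et al.~\cite{KPRST13}. Variables are stored in red and equations are evaluated in blue, so that only different colors ever have to cross.

\begin{lemma}\label{le:simulate}
Given a system of width $w$ with $N$ equations, one can construct in polynomial time a plain two-commodity instance with unit capacities, $\mathcal{O}(w^3N)$ edges, non-terminal degrees at most $4$ and a drawing of width $2w+7$, together with edges $e_1,\dots,e_N$, such that
\[
(f^{\mathrm{red}},f^{\mathrm{blue}})\mapsto\bigl(f(e_1),\dots,f(e_N)\bigr)
\]
is a bijection from the stable flows to the solutions of the system. For every positive integer $M$, all values of a stable flow are multiples of $1/M$ if and only if all entries of its image are.
\end{lemma}
\begin{proof}
By Lemma~\ref{le:guard} it suffices to construct a unit instance with these properties, with $\mathcal{O}(wN)$ edges and width $2w+3$, that need not be plain.

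\smallskip\noindent\emph{Construction.}
A \emph{cell} consists of an entry vertex, an exit vertex, and two or three internally disjoint paths between them, called \emph{routes}. Entry and exit rank the routes in the same order. A \emph{lane} is a series of cells of one color, joined to each other and to $s$ and $t$ by paths called \emph{connectors}.

Each variable $x_k$ has a red cell. Its better route $\bar R_k$ represents the literal $1-x_k$, and its worse route $R_k$ represents~$x_k$. Since the spans are intervals, we can distribute these cells over $w$ lanes so that the spans on each lane are disjoint and appear in increasing order. Each equation $j$ has a blue cell with routes $A_j$, $B_j$, $Z_j$, from best to worst. The blue cells form one lane, in the order of the equations.

A \emph{contact} is an unreserved edge shared by the interiors of one red and one blue route. Equation $j$ has three contacts:
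\begin{itemize}
\item one between $A_j$ and the route of $p_j$, which prefers red;
\item one between $B_j$ and the route of $q_j$, which prefers red;
\item one between $Z_j$ and $\bar R_j$, which prefers blue.
\end{itemize}
All other edges are reserved for the color of their lane. Let $e_k$ be the first edge of~$R_k$.

\smallskip\noindent\emph{Drawing.}
Give the equations disjoint vertical strips, from left to right. Draw the red lanes one below the other, with the cell of $x_k$ extending across the strips of its span. Outside the strips, the blue lane runs above all red lanes. In strip $j$ it splits into $A_j,B_j,Z_j$, which keep this vertical order. For each of the three contacts in turn, exchange neighboring red and blue curves until the two routes concerned are neighbors, merge them for one edge, and separate them again. Then return the blue routes to the top and close the cell. A vertical line meets at most $2w$ red and three blue curves, so each strip needs $\mathcal{O}(w)$ crossings. Make each crossing a vertex.

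At a crossing, and at either end of a contact, each color can use only one incoming and one outgoing edge. So flow cannot leave its lane there, the preferences there are irrelevant, and no blocking walk starts or ends there.

\smallskip\noindent\emph{Stable flows.}
In a stable flow every lane carries one unit. Indeed, all edges of its connectors and of the worst routes of its cells prefer the color of the lane. If the lane carried less, they would form a blocking $s$-$t$ path.

Assume now that every lane carries one unit. Then no connector edge is open. A blocking walk is therefore the same as an open route whose cell has positive flow on a worse route. Each route has at most one contact that prefers the other color. Define the \emph{room} of the route as $1$ minus the flow of the other color on that contact, and as $1$ if there is no such contact. The capacity constraints say that no route carries more than its room, and a route is open exactly when it carries less. So the flow is feasible and stable if and only if each route carries the minimum of its room and the amount left over by the better routes of its cell.

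Let $x_k$ be the flow on $R_k$, so that $\bar R_k$ carries $1-x_k$. For the blue cell $j$, the condition says that $A_j$, $B_j$ and $Z_j$ carry
\[
1-p_j,\qquad\min\{1-q_j,p_j\},\qquad p_j-\min\{1-q_j,p_j\}=p_j\odot q_j .
\]
For the red cell $j$ it then says that $1-x_j=1-p_j\odot q_j$, which is equation~$j$. This gives the bijection, and the formulas give the claim on multiples of~$1/M$.\qed
\end{proof}

Next we list some operations that systems can perform. Each is a block of consecutive equations in new variables. These variables are uniquely determined by the input literals, and the result is again a literal.

\begin{itemize}
\item \emph{Constants.} The equation $z=z\odot(1-z)$ forces $z=0$. This provides $0$ and~$1$.
\item \emph{Truncated sum and difference.} We have $x\ominus y:=\max\{0,x-y\}=x\odot(1-y)$ and $x\oplus y:=\min\{1,x+y\}=1-\bigl((1-x)\odot(1-y)\bigr)$.
\item \emph{Halving.} The equation $z=x\ominus z$ forces $z=x/2$.
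\item \emph{Multiplication by $n/2^K$}, for an integer $0\le n<2^K$. Start with $y=0$ and go through the $K$ bits of $n$, least significant first. For each bit replace $y$ by $y/2$, and then by $y\oplus x/2$ if the bit is~$1$. No truncation occurs, and the result is $nx/2^K$. If $x\in\{0,1\}$, all values in the block are multiples of~$2^{-K}$.
\item \emph{Truncated multiplication by $n/m$}, for integers $0\le n<2^K$ and $0<m<2^K$. Take a new variable $z$, compute $\xi=nx/2^K$ and $\eta=mz/2^K$, and let the equation of $z$ be
\[
z=\bigl(z\oplus(\xi\ominus\eta)\bigr)\ominus(\eta\ominus\xi).
\]
If $\xi<\eta$, it forces $z=0$ and thus $\eta=0$, which is impossible. So it holds exactly when $\xi=\eta$, or $\xi>\eta$ and $z=1$. Its unique solution is $z=\min\{1,nx/m\}$.
\end{itemize}
Each replacement of $y$ uses a new variable. The multiplication blocks have $\mathcal{O}(K)$ equations, and only a constant number of their variables span any one index.

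\begin{example}[Large denominators]
Halve the constant $1$ a total of $N$ times. By Lemma~\ref{le:simulate}, there is a plain two-commodity instance with unit capacities, constant width and $\mathcal{O}(N)$ edges whose only stable flow has value $2^{-N}$ on some edge.
\end{example}

\subsection{Fractional stable flows}

We use two known results. The first is proved in~\cite{DFS20} on the way to the hardness of tree polymatrix games. It is phrased there in terms of programs with a constant number of live variables and the circuits of constant width that they define.

\begin{theorem}[Deligkas, Fearnley, Savani~\cite{DFS20}]\label{th:dfs}
There is a constant $w_0$ for which the following problem is $\PPAD$-hard. A map $F:[0,1]^2\to[0,1]^2$ is given by a straight-line program with at most $w_0$ live variables at any line. Each line assigns a rational constant in $[0,1]$, or $x\oplus y$, or $x\ominus y$, or $\min\{1,\gamma x\}$ with a rational constant $\gamma\ge0$. Find a fixed point of~$F$.
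\end{theorem}

\begin{theorem}[Etessami, Yannakakis~\cite{EY10}]\label{th:ey}
Finding an exact rational fixed point of a map from a rational box to itself, given by a circuit with rational constants and gates $+$, $-$, $\min$, $\max$, is in $\PPAD$.
\end{theorem}

\begin{theorem}\label{th:ppad}
There is a constant $k$ such that \textsc{smf} is $\PPAD$-complete for plain instances with two commodities, unit capacities, non-terminal degrees at most $4$, and a given drawing of width~$k$.
\end{theorem}
\begin{proof}
Take a program as in Theorem~\ref{th:dfs}. Introduce two variables for its inputs, and replace its lines, in order, by the blocks above. At the end, give the $i$th input variable the equation $x=o_i\odot1$, where $o_i$ is the literal of the $i$th output. The solutions of this system correspond to the fixed points of~$F$. The system has polynomial size. An index is spanned only by the inputs, the variables holding live values of the program, and a constant number of variables of the current block. So the width is $w_0+\mathcal{O}(1)$, and hardness follows from Lemma~\ref{le:simulate}.

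For completeness we prove membership, for all plain instances. Take a level vector $\lambda^i$ for each commodity. On each edge $e$ define, in the order of its preferences,
\[
f^i(e)=\min\Bigl\{a_{\lambda^i}(e),\ b_{\lambda^i}(e),\ c(e)-\sum_{j:\ e\text{ prefers }j\text{ to }i}f^j(e)\Bigr\}.
\]
These values are nonnegative and respect the capacities. Let $\ex^i$ be the excess under $f^i$, and apply Theorem~\ref{th:ey} to the map $\lambda^i_v\mapsto[\lambda^i_v+\ex^i(v)]_0^{C_v}$. At a fixed point, $\ex^i(v)>0$ would imply $\lambda^i_v=C_v$, but then $v$ has no inflow of~$i$. Similarly, $\ex^i(v)<0$ would imply $\lambda^i_v=0$, but then $v$ has no outflow of~$i$. So we obtain a multicommodity flow. We have $f^i\le\min\{a_{\lambda^i},b_{\lambda^i}\}$ everywhere, and this minimum is less than $c(e)$ on each edge $e$ open for~$i$. The first paragraph of the proof of Lemma~\ref{le:levels} uses only these two facts, so no walk blocks.\qed
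\end{proof}

\begin{remark}
The maximum degree, terminals included, can be lowered to $3$ if capacities $1$ and $k+1$ are allowed. Replace each vertex by a directed path of edges of capacity $k+1$, which are always open. Attach its incoming edges from worst to best and then its outgoing edges from best to worst, one per path vertex, and let each path vertex prefer its original edge to the path edge. For a terminal, use the order in the drawing and put a new terminal at the appropriate end of the path. Flows and blocking walks correspond to those of the original instance. The drawing stays planar and of bounded width, because the three routes of a blue cell are drawn in their order of preference and all other non-terminal in- and out-degrees are at most~$2$.
\end{remark}

\subsection{Integral stable flows and forbidden edges}

\begin{theorem}\label{th:np}
There is a constant $k$ such that the following hold for plain two-commodity instances on planar acyclic networks with non-terminal degrees at most~$4$.
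\begin{enumerate}
\item \textsc{ismf} is $\NP$-complete for unit capacities.
\item \textsc{ismf} is $\NP$-complete for drawings of width $k$ in which all edges have the same capacity, encoded in binary.
\item For unit capacities and drawings of width $k$, it is $\NP$-hard to decide whether some stable flow, possibly fractional, avoids one given edge.
\end{enumerate}
\end{theorem}
\begin{proof}
Stability can be tested by a graph search for each commodity, so \textsc{ismf} is in $\NP$. We reduce from \textsc{3-sat} and \textsc{subset sum}~\cite{GJ79}. Note that the equation $x=x\odot x$ has exactly the solutions $0$ and~$1$.

For part~1, introduce such a variable for each variable of a formula. On $\{0,1\}$, the operation $\odot$ is conjunction and $1-x$ is negation, so further equations compute the truth value $\varphi$ of the formula. Finally, halve $1-\varphi$. The system has an integral solution if and only if the formula is satisfiable, and Lemma~\ref{le:simulate} applies.

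For parts~2 and~3, let $n_1,\dots,n_r$ and the target $n_0$ be positive integers, and choose the least $K$ with $2^K>n_0+\dots+n_r$. For $j=1,\dots,r$ in turn, introduce a variable $x_j=x_j\odot x_j$, compute $n_jx_j/2^K$, and add it to a running sum~$S$. Then compute $S_0=n_0/2^K$ and a variable
\[
z=\bigl((S\ominus S_0)\oplus(S_0\ominus S)\bigr)\odot1=|S-S_0|.
\]
This system has constant width, and its solutions correspond to the subsets of $\{1,\dots,r\}$. In each solution all values are multiples of $2^{-K}$ and $z<1$. Moreover, $z=0$ exactly when the chosen numbers sum to~$n_0$. Part~3 follows by forbidding the edge that represents $z$ in Lemma~\ref{le:simulate}.

For part~2, halve $z$ another $K$ times. A solution now consists of multiples of $2^{-K}$ if and only if $z=0$. Apply Lemma~\ref{le:simulate} and multiply all capacities by~$2^K$. This multiplies all stable flows by $2^K$, so an integral one exists if and only if the \textsc{subset sum} instance is solvable.\qed
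\end{proof}

The restrictions of parts~1 and~2 cannot be combined unless $\mathsf{P}=\NP$. If the width, the integral capacities and the number of commodities are bounded, then so are the degrees. The existence of an integral stable flow is then a monadic second-order property of a labeled graph of bounded treewidth, and it can be decided in polynomial time~\cite{Cou90}. By Theorem~\ref{th:ppad}, finding a fractional stable flow is $\PPAD$-complete on this same class. Part~3 shows that, unless $\mathsf{P}=\NP$, Theorem~\ref{th:restricted} has no polynomial-time analogue for two commodities.

\section{Conclusion and open problems}

We have obtained the following results:
\begin{enumerate}
\item an $\mathcal{O}(|E|\log|V|)$ algorithm for stable flows with restricted intervals;
\item a polynomial algorithm for minimizing the weight of the violated bounds;
\item $\PPAD$-completeness of \textsc{smf} for plain two-commodity instances with unit capacities on planar acyclic networks of constant cutwidth;
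\item $\NP$-completeness of \textsc{ismf} on such instances when either the width or the common capacity is unbounded.
\end{enumerate}

A faster algorithm for \textsc{sf restricted} would also improve on the best known bound for finding an arbitrary stable flow. Whether the logarithmic factor can be removed remains open.

We have not tried to optimize the constant in Theorem~\ref{th:ppad}. It would be interesting to know the smallest treewidth at which \textsc{smf} becomes hard, and in particular whether it can be solved in polynomial time on series-parallel networks.

\end{document}
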